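\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}
\def\P{{\mathbb P}}\def\H{{\rm H}}\def\CH{{\rm CH}}\def\O{{\cal O}}
\def\HH{{\cal H}}\def\UU{{\cal U}}\def\nr{{\rm nr}}\def\dv{{\rm div}}
\def\ov{\overline}\def\lra{\longrightarrow}

\title{Zero-cycles and unramified cohomology over fields of totally $S$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K$ be the maximal extension of a number field in which a given finite
set of places splits completely, for example the field of totally real or of totally
$p$-adic numbers. We prove that the third unramified cohomology group of every smooth
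projective surface over $K$ satisfies the local-global principle. We also prove that a
zero-cycle on a simply connected variety of any dimension over $K$ is divisible by $n$
in the Chow group as soon as it is so locally. The results are unconditional. The main
step is to place arbitrary local divisions of a zero-cycle on one smooth, geometrically
integral parameter space.
\end{abstract}

\section{Introduction}

In \cite{Ka} K. Kato proved a local-global principle for the third Galois cohomology
group of the function field of a curve over a number field. U. Jannsen \cite{J} extended
it to degree $d+2$ for varieties of dimension $d$. The arithmetic of zero-cycles leads one
degree lower. For a smooth projective surface $X$ there is an exact sequence
$$\H^3(X,\mu_n^{\otimes2})\lra \H^3_\nr(X,\mu_n^{\otimes2})\lra\CH_0(X)/n\lra
\H^4(X,\mu_n^{\otimes2}),$$
and one would like to know whether a locally trivial unramified class of degree $3$ is
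zero. This question is closely tied to the local-global conjectures for zero-cycles
\cite{CTS, CT}, see \cite{CTK, PS}.

Over a finite field the group $\H^3_\nr$ of a surface vanishes, and $\CH_0$ of any smooth
projective variety is described by class field theory \cite{CTSS, KS}. Over global fields
the known results on zero-cycles concern special varieties. They include conic bundles
\cite{Sa}, fibrations with suitable rationally connected fibres \cite{HW}, separably
rationally connected varieties over function fields \cite{TX} and, assuming the finiteness
of Shafarevich--Tate groups, certain quotients of products of hyperelliptic curves
\cite{CSS}.

We consider arbitrary varieties, but enlarge the ground field. Let $k$ be a number field,
let $S$ be a non-empty finite set of places of $k$, and let $K=k^S$ be the maximal
algebraic extension of $k$ in which all places of $S$ split completely. Let $\Sigma$ be
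the set of $k$-embeddings $w:K\to k_v$, where $v\in S$. We write $X_w$ for the base change
of a $K$-variety $X$ along $w$. Our main results are as follows.

\smallskip

\noindent{\bf Theorem \ref{main2}}
{\em For any smooth, projective and geometrically integral surface $X$ over $K$ and any
$n\geq1$, the map
$$\H^3_\nr(X,\mu_n^{\otimes2})\lra\prod_{w\in\Sigma}\H^3_\nr(X_w,\mu_n^{\otimes2})$$
is injective. The same holds with coefficients in $\Q/\Z(2)$.}

\smallskip

\noindent{\bf Theorem \ref{main3}}
{\em Let $X$ be a smooth, projective and geometrically integral variety of dimension at
least $2$ over $K$ such that $\H^1(\ov X,\Z/n)=0$. Then the map
$$\CH_0(X)/n\lra\prod_{w\in\Sigma}\CH_0(X_w)/n$$
is injective.}

\smallskip

The first of these is the case $d=2$ of Theorem \ref{main1}, which holds in any dimension
$d$ with no condition on $X$: a class of degree $2d-1$ which is locally supported on a
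curve is globally supported on a curve. We do not settle the corresponding questions over
$k$ itself. For number fields we obtain only that a class which is trivial at the places
of $S$ dies in a finite extension in which $S$ splits completely (Corollary \ref{nf}).

By a theorem of L. Moret-Bailly \cite{MB}, a smooth geometrically integral variety over $K$
has a rational point if it has local points. This does not apply directly, since the ways
of dividing a zero-cycle by $n$ are parametrised by countably many singular and reducible
varieties. For rationally connected varieties, J. Koll\'ar, E. Szab\'o and Z. Tian
\cite{KSz, KT} obtain geometrically integral parameter spaces by attaching free rational
curves and smoothing. We follow this strategy, but our varieties need not contain any
rational curves. In Section \ref{div} we use complete intersections in $X\times\P^m$
instead, and get smoothness from the fact that taking $n$-th roots of a line bundle is an
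\'etale operation. In Section \ref{mon} we prove irreducibility by a monodromy computation.
The monodromy of ample sections was used to prove integral statements about cycles by
C. Schoen \cite{Scho}. Theorem \ref{irr} (ii) is a version with finite coefficients of
C. Schnell's theorem on tubes \cite{Schn}. The arithmetic is in Section \ref{ari}, which
ends with examples.

\section{Cohomology classes supported on curves}\label{cur}

Let $F$ be a field of characteristic zero with algebraic closure $\ov F$ and Galois group
$\Gamma$. Let $X$ be a smooth, projective and geometrically integral variety of dimension
$d\geq2$ over $F$. We fix $n\geq1$. Cohomology of schemes is \'etale cohomology; for
purity, base change and duality we refer to \cite[Ch.~VI]{EC}.

If $U\subset X$ is the complement of a finite set $B$ of closed points, we write
$\HH(U)=\H^{2d-1}(U,\mu_n^{\otimes d})$. Purity gives an exact sequence
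\begin{equation}
0\lra\HH(X)\lra\HH(U)\stackrel{\partial}\lra\bigoplus_{x\in B}\Z/n\lra
\H^{2d}(X,\mu_n^{\otimes d}),\label{pur}
\end{equation}
whose last arrow is the cycle class map. It also shows that the restriction maps between
the groups $\HH(U)$ are injective. Let $\HH_X$ be their union. We have a residue map
$\partial:\HH_X\to Z_0(X)/n$, and $\HH(U)$ consists of the classes whose residue is
supported on $B$.

\begin{defi}
A {\bf chain} on $X$ is a triple $c=(W,\pi,f)$, where $W$ is a smooth projective curve over
$F$, not necessarily connected, $\pi:W\to X$ is a morphism, and $f$ is a rational function
on $W$ which is non-zero on every component. Its boundary is $\partial c=\pi_*\dv(f)$.
\end{defi}

Away from the preimage of a finite subset of $X$, the function $f$ defines a $\mu_n$-torsor
on $W$. The Gysin map sends it to a class $[c]\in\HH_X$. We normalise signs so that
$\partial[c]=\partial c\bmod n$. A component of $W$ does not contribute to $[c]$ if it is
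contracted by $\pi$, or if $f$ is an $n$-th power on it. We say that the classes $[c]$ are
{\em supported on a curve}. They form a subgroup of $\HH_X$, and they are preserved by
extension of the ground field and by corestriction.

\begin{lem}\label{elem}
{\rm (i)} A zero-cycle $z$ is divisible by $n$ in $\CH_0(X)$ if and only if
$z\equiv\partial c\bmod n$ for some chain $c$.

{\rm (ii)} If $d=2$, the image of $\HH_X\to\H^3(F(X),\mu_n^{\otimes2})$ is
$\H^3_\nr(X,\mu_n^{\otimes2})$, and the kernel consists of the classes supported on a curve.
\end{lem}
{\em Proof.} Part (i) is the definition of rational equivalence. For (ii), let $D\subset X$
be a curve and remove enough points from $X$ to make $D^\circ=D\cap U$ smooth. The Gysin
sequence reads
$$\H^1(D^\circ,\mu_n)\lra\HH(U)\lra\H^3(U\setminus D^\circ,\mu_n^{\otimes2})\lra
\H^2(D^\circ,\mu_n).$$
After removing more points of $D$, a given element of the first group becomes the Kummer
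class of a function, and a given generically trivial element of the last group becomes
zero. This gives both claims. $\Box$

\medskip

When $F=\C$ we identify $\mu_n$ with $\Z/n$. Poincar\'e duality then gives
$\HH(U)=\H_1(X(\C),B;\Z/n)$. The Kummer class of $f$ is dual to the real $1$-chain
$f^{-1}([0,\infty])$, oriented so that its boundary is $\dv(f)$. Thus $[c]$ is represented
by the image of this $1$-chain.

\begin{lem}\label{const}
Let $Z$ be a smooth $F$-scheme of finite type, and let
$\theta\in\H^{2d-1}(U\times Z,\mu_n^{\otimes d})$. Write $\theta(P)$ for the restriction of
$\theta$ to the fibre over a point $P$.

{\rm (i)} For $\ov\tau\in\HH(\ov U)^\Gamma$, the geometric points $P$ with
$\theta(P)=\ov\tau$ are those of an open and closed $F$-subscheme $Z_{\ov\tau}\subset Z$.

{\rm (ii)} If $L\supset F$ is a local field, the map $Z(L)\to\HH(U_L)$, $P\mapsto\theta(P)$,
is locally constant.
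\end{lem}
{\em Proof.} By smooth base change, the higher direct images of $\mu_n^{\otimes d}$ under
$U\times Z\to Z$ are the pullbacks of the finite $\Gamma$-modules
$\H^i(\ov U,\mu_n^{\otimes d})$. This gives (i). It also shows that the cohomology of $U$
over the henselisation of $Z_L$ at $P\in Z(L)$ equals that of $U_L$. Hence
$\theta-\theta(P)$ vanishes over an \'etale neighbourhood of $P$ which has an $L$-point
above $P$. Now (ii) follows from the implicit function theorem. $\Box$

\section{Varieties of divisions of a zero-cycle}\label{div}

Fix a zero-cycle $z$ on $X$ of degree divisible by $n$, and let $U$ be the complement of
its support. For an integer $m\geq2$ let $X'=X\times\P^m$, let $p:X'\to X$ be the
projection, and put $r=\dim(X')-1$. Let $o=(1:0:\ldots:0)$ and $z'=z\times\{o\}$.

We call a zero-cycle $\zeta$ on $X'$ a {\em null cycle} if $p_*\zeta=0$ and the support of
$\zeta$ does not meet $X\times\{o\}$. Over an algebraically closed field a null cycle is a
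sum of {\em clusters}, one in each fibre of $p$ that it meets. The multiplicities in a
cluster form an unordered tuple of non-zero integers with sum zero. The collection of these
tuples, with repetitions, is the {\em type} of $\zeta$. The null cycles of a given type $t$
are parametrised by a smooth, geometrically integral variety $T$. Indeed, $T$ is the
quotient of a dense open subset of a product of varieties $X\times(\P^m)^i$ by a freely
acting group of permutations. We always assume that $t$ contains the tuple $(1,-1)$.

Let $A$ be a very ample line bundle on $X'$, and let $h$ be the pullback of $\O_{\P^m}(1)$.
Our construction depends on three positive integers $b,e,j$. We say that they are
{\em large} if $b$ is sufficiently large, $e$ is sufficiently large in terms of $b$, and $j$
is sufficiently large in terms of $b$ and $e$. Put
$$L_1=\ldots=L_{r-1}=A^{nb},\qquad L_r=h\otimes\omega_{X'}^{-1}\otimes A^{ne}.$$
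With $a=(r-1)b+e$ we have
\begin{equation}
\omega_{X'}\otimes L_1\otimes\ldots\otimes L_r\cong h\otimes A^{na}.\label{adj}
\end{equation}

Let $\UU$ parametrise the tuples $(\zeta,s_1,\ldots,s_r)$, where $\zeta\in T$ and $s_i$ is a
section of $L_i$ vanishing on the support of $z'+\zeta$, such that the common zero scheme
$C$ of the $s_i$ is a curve with at worst nodes, smooth along this support. For large $b$
and $e$ the support imposes independent conditions on each $s_i$. Then $\UU$ is dense and
open in a vector bundle over $T$, so it is smooth and geometrically integral. The curves $C$
are geometrically connected.

\begin{defi}
The {\bf variety of divisions} $Z$ parametrises the data consisting of a point of $\UU$, two
effective divisors $y^+$, $y^-$ on $C$, and a rational function $f$ on $C$, invertible at the
nodes, such that
\begin{equation}
\dv(f)=z'+\zeta-n(y^+-y^-).\label{eq}
\end{equation}
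We require $y^++y^-$ to be reduced and disjoint from the nodes and from the support of
$z'+\zeta$. We also require $\deg(y^-)=j\deg(A|_C)$ and $\H^1(C,\O(y^+))=0$.
\end{defi}

The pairs $(y^+,y^-)$ form an open subscheme of a product of relative Hilbert schemes, and
$f$ is a trivialisation of a line bundle on $C$. So $Z$ is a scheme of finite type over $F$.
A point $P$ of $Z$ gives a chain $c_P$ on $X$, formed by the normalisation of $C$, the map
$p$ and the function $f$. By (\ref{eq}) we have $\partial c_P\equiv z\bmod n$.

\begin{prop}\label{smooth}
The morphism $Z\to\UU$ is smooth. There is a class
$\theta\in\H^{2d-1}(U\times Z,\mu_n^{\otimes d})$ such that $\theta(P)=[c_P]$ for every point
$P$ of $Z$ with values in a field.
\end{prop}
{\em Proof.} We use the infinitesimal criterion. Given a point of $Z$ over an Artin local
ring and a lifting of its image in $\UU$ to a small extension, lift $y^-$ in any way. The line
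bundle $\O(y^+-y^-)$, together with the isomorphism between its $n$-th power and
$\O(z'+\zeta)$, is a trivialisation of a $\mu_n$-gerbe on the curve. It lifts because $\mu_n$
is \'etale. This lifts the line bundle $\O(y^+)$, and its canonical section lifts because
$\H^1(C,\O(y^+))=0$. Hence $Z\to\UU$ is smooth.

Let ${\cal C}\subset X'\times Z$ be the universal curve. Let $G\subset U\times Z$ be the
intersection of $U\times Z$ with the image of the support of the universal null cycle. It is
closed in $U\times Z$ and \'etale over $Z$. Above the complement of $G$, the divisor of $f$ is
$n$ times a Cartier divisor, so $f$ defines a $\mu_n$-torsor on this part of $\cal C$.
Multiply its class by the product of the classes with supports of the $r$ divisors $s_i=0$,
and integrate along $\P^m$. We get a class of degree $2d-1$ on $(U\times Z)\setminus G$. This
construction commutes with restriction to the fibres over $Z$, where it gives $[c_P]$ away
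from a finite set. Since $\partial c_P\equiv z\bmod n$, the residue along $G$ is zero. By purity
the class extends to $U\times Z$. The extension has the required property because the
restriction maps between the groups $\HH$ are injective. $\Box$

\medskip

The next proposition says that any finite number of divisions, defined over different
fields, lie on the same variety $Z$.

\begin{prop}\label{real}
Let $F_1,\ldots,F_s$ be field extensions of $F$, and let $c_i$ be a chain on $X_{F_i}$ such that
$\partial c_i\equiv z\bmod n$. One can choose $m$ and $t$ so that, for large $b,e,j$, there are
points $P_i\in Z(F_i)$ with $\theta(P_i)=[c_i]$.
\end{prop}
{\em Proof.} We work over one of the fields $L=F_i$, with $c_i=(W,\pi,f)$, and check that the
numerical choices can be made independently of $i$.

\smallskip

{\em Step 1: choice of the type.} Write $z_L=\partial c_i+ny_0$. Let $z_L=\sum m_xx$ and
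$y_0=\sum n_xx$. For each closed point $x$ occurring in one of these sums, add to $W$ a disjoint
copy of $\P^1_{L(x)}$ with coordinate $u$. Contract it to $x$, and let $f=u^{m_x}$ on it. This
changes neither the class nor the boundary of the chain. On the added lines define the
divisors $z_W=\sum m_x[u=0]$ and $y=\sum n_x[u=1]$, and define $\zeta$ by
\begin{equation}
\dv(f)=z_W+\zeta-ny.\label{eq2}
\end{equation}
Then $\pi_*\zeta=0$. The support $E$ of $z_W$ is disjoint from that of $\zeta$, and $\pi$ maps
it isomorphically onto the support of $z_L$.

Grouping the geometric points of $\zeta$ by their images in $X$ gives $\zeta$ a type. Let
$(a_1,\ldots,a_l)$ be a tuple of non-zero integers with sum zero, and let $x$ be a closed point
not yet used. Adding a line contracted to $x$, with $f=\prod_\nu(u-\nu)^{a_\nu}$, adds $[L(x):L]$
copies of this tuple to the type and preserves the properties above. The number of copies
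already present is the degree of a zero-cycle on $X_L$, so is a multiple of the index of $X_L$.
Every sufficiently large multiple of the index is the degree of a reduced effective zero-cycle
avoiding a given finite set. (Apply Riemann--Roch to a smooth, geometrically integral curve
through a zero-cycle whose degree is the index.) So we can arrange that the type is the same
for all $i$ and contains $(1,-1)$. This is our $t$.

\smallskip

{\em Step 2: embedding the curve.} Choose a line bundle $M$ on $W$ such that
$\omega_W\otimes M^n(-E)$ is very ample. Take sections $\sigma_0,\ldots,\sigma_m$ of
$\omega_W\otimes M^n$ such that $\sigma_0$ does not vanish anywhere on $E$ and
$\sigma_1,\ldots,\sigma_m$ span the space of sections vanishing on $E$. As repetitions are
allowed, the same $m$ works for all $i$. The resulting morphism $\phi:W\to\P^m$ is unramified,
satisfies $\phi^{-1}(o)=E$, and is injective on geometric points outside $E$. Hence
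$(\pi,\phi):W\to X'_L$ is a closed embedding. It sends $z_W$ to $z'$ and $\zeta$ to a null cycle of
type $t$. Moreover,
\begin{equation}
h|_W\cong\omega_W\otimes M^n.\label{hW}
\end{equation}

\smallskip

{\em Step 3: choice of the residual curve.} Since $W$ is a smooth curve, for large $b$ there are
sections $s_1,\ldots,s_{r-1}$ of $A^{nb}$ which cut out a smooth surface $Y$ containing $W$, see
\cite{KA}. By adjunction, (\ref{adj}) and (\ref{hW}), the line bundle $L_r(-W)$ on $Y$ satisfies
$$L_r(-W)|_W\cong(L_r\otimes\omega_Y)|_W\otimes\omega_W^{-1}\cong(M\otimes A^a|_W)^n.$$
Let $q:W^+\to W$ be the normalisation of $W$ in the \'etale algebra of degree $n$ obtained by
adjoining an $n$-th root of $f$. For large $e$ the line bundle $q^*(M\otimes A^a|_W)$ is very ample.
A general divisor $D^+$ in its linear system is reduced and avoids any given finite set. It does
not contain two geometric points of one fibre of $q$, because such pairs move in a family of
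dimension one and each imposes two conditions. Thus $q$ maps $D^+$ isomorphically onto a reduced
divisor $D\subset W$, which we take disjoint from the supports of $z_W$, $\zeta$ and $y$. The class
of $D$ is $L_r(-W)|_W$, and $f|_D=g^n$ for a unit $g$ on $D$.

For large $e$ the line bundle $L_r(-2W)$ on $Y$ is globally generated and has no $\H^1$. So the
section of $L_r(-W)|_W$ defining $D$ extends to $Y$. The zero scheme $W'$ of a general extension is
smooth away from $W$ by Bertini's theorem, and it meets $W$ transversally in $D$. The nodal curve
$C=W\cup W'$ is cut out on $Y$ by a section of $L_r$, which for large $e$ extends to a section $s_r$
on $X'_L$. We have obtained an $L$-point of $\UU$.

\smallskip

{\em Step 4: extending the function.} Choose a rational function $g'$ on $W'$, non-zero on every
component, which is regular along $D$ and equals $g$ there. Extend $f$ to $C$ by setting
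$f=(g')^n$ on $W'$. The values agree at the nodes, so $f$ is invertible there. By (\ref{eq2}),
$\dv(f)=z'+\zeta-ny'$, where $y'=y-\dv(g')$ is supported on the smooth locus of $C$. For large $j$
choose general members $y^-$ and $y^+$ of the linear systems of $A^j|_C$ and $A^j|_C(y')$. After
multiplying $f$ by an $n$-th power we get (\ref{eq}), and hence a point $P_i\in Z(L)$. The class of
the chain has not changed, since $f$ is an $n$-th power on $W'$. $\Box$

\section{When the variety of divisions is irreducible}\label{mon}

In this section we assume that $\ov F\subset\C$.

\begin{theo}\label{irr}
Let $b,e,j$ be large, and let $\ov\tau\in\HH(\ov U)^\Gamma$ be such that
$\partial\ov\tau=z\bmod n$.

{\rm (i)} The variety $Z_{\ov\tau}$ is smooth and geometrically integral.

{\rm (ii)} If $z=0$ and $\ov\tau=0$, then the slant product with $\theta$ is a surjective map
$\H_1(Z_0(\C),\Z/n)\to\H^{2d-2}(X(\C),\Z/n)$.
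\end{theo}

We work over $\C$, and homology has coefficients in $\Z/n$. Fix a null cycle $\zeta$ of type $t$.
Let $B'$ be the support of $\Lambda=z'+\zeta$, and let $x_1\in B'$ be a point of multiplicity $1$.
Fix $s_1,\ldots,s_{r-1}$ cutting out a smooth surface $Y\supset B'$. By the Lefschetz hyperplane
theorem, $\H_1(Y)\to\H_1(X)$ is bijective and $\H_2(Y)\to\H_2(X)$ is surjective.

Let $\cal P$ be the space of sections of $L_r$ vanishing on $B'$, and let ${\cal P}^\circ$ be the
open subset of those which cut out a smooth curve on $Y$. For large $e$ the following hold:
$\cal P$ embeds the blowing-up $\widehat Y$ of $Y$ at $B'$ into projective space; the first
derivatives of its members at $x_1$ take all values; and one of its members cuts out a curve whose
only singularity is a node at $x_1$.

Let $C$ be the curve given by a point of ${\cal P}^\circ$. The set
$${\cal R}=\{\rho\in\H_1(C,B')\ |\ \partial\rho=\Lambda\}$$
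is a torsor for $\H_1(C)$. Transport $\rho\in\cal R$ along a loop $\gamma$ in ${\cal P}^\circ$,
keeping $B'$ fixed. It sweeps out a $2$-chain in $Y$, which defines a class
$$v_\gamma(\rho)\in\H_2(Y,C),\qquad\partial v_\gamma(\rho)=\gamma\rho-\rho\in\H_1(C).$$
For a composite loop we have $v_{\gamma'\gamma}(\rho)=v_\gamma(\rho)+v_{\gamma'}(\gamma\rho)$.

\begin{lem}\label{push}
For every $\Delta\in\H_2(Y,C)$ there is a loop $\gamma$ such that $v_\gamma(\rho)=\Delta$ for all
$\rho\in\cal R$.
\end{lem}
{\em Proof.} The classes $\Delta$ with this property form a subgroup $\cal T$. Conjugating a loop
by a path adds to $\Delta$ the tube swept out by $\partial\Delta$ along the path. This is the
parallel transport of $\Delta$. So the subgroups $\cal T$ form a local subsystem of the local
system of groups $\H_2(Y,C)$ on ${\cal P}^\circ$.

By Lefschetz theory \cite{La}, the group $\H_2(\widehat Y,C)$ is generated by thimbles, that is, by
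parallel transports of the vanishing discs of hyperplane sections with one node. These sections
form a dense open subset of the dual variety of $\widehat Y$, which is irreducible. So all thimbles
are, up to sign, parallel transports of one of them. The map $\H_2(\widehat Y,C)\to\H_2(Y,C)$ is
surjective by the five lemma. It is therefore enough to find one vanishing disc in $\cal T$.

Consider a small neighbourhood in $\cal P$ of the member with a node at $x_1$. By the Morse lemma
with parameters, there are coordinates $\xi,\eta$ on a ball around $x_1$, depending holomorphically
on the member, in which its equation is $\xi\eta=\alpha\beta$. Here $(\alpha,\beta)$ are the
coordinates of $x_1$. The gradient of the equation at $x_1$ is $(\beta,\alpha)$, so $(\alpha,\beta)$
is a submersion from this neighbourhood to $\C^2$. Choose a section of it over a small polydisc,
and let $\gamma$ be the loop
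$$(\alpha,\beta)=(\varepsilon\exp(i\varphi),\ \varepsilon\exp(-i\varphi)),\qquad
0\leq\varphi\leq2\pi.$$
Outside the ball, the family of curves with their marked points is topologically trivial over the
polydisc. Inside the ball, the annulus $\xi\eta=\varepsilon^2$ stays fixed in the moving coordinates,
while $x_1$ travels once around its core $\delta$. Since $x_1$ has coefficient $1$ in $\partial\rho$,
the class $v_\gamma(\rho)$ is represented by a chain in the ball with boundary $\pm\delta$, the sign
being independent of $\rho$. The ball is contractible, so this boundary determines the class.
Finally, the member with $\alpha=0$, $\beta\neq0$ has one node, which lies in the ball and is different
from $x_1$, and its vanishing cycle is $\delta$. Thus $v_\gamma(\rho)$ is its vanishing disc, up to
sign. $\Box$

\medskip

\noindent{\em Proof of Theorem \ref{irr}.} Let $\UU^\circ\subset\UU$ be the locus of smooth curves.
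By Proposition \ref{smooth}, $Z$ is smooth and the preimage $Z^\circ$ of $\UU^\circ$ is dense in $Z$.
Let $Z^\flat\to\UU^\circ$ be the finite \'etale cover which parametrises the $n$-th roots of
$\O(z'+\zeta)$ in ${\rm Pic}(C)$. Sending a point to the class of $y^+-y^-$ defines a smooth morphism
$Z^\circ\to Z^\flat$. For large $j$ its fibres are non-empty and irreducible: one chooses $y^-$, then
$y^+$ in a linear system of constant dimension, then $f$, which is determined up to a scalar.
Therefore this morphism is bijective on connected components and surjective on fundamental groups.

The class of $f^{-1}([0,\infty])$ identifies the fibre of $Z^\flat$ over our curve $C$ with $\cal R$,
compatibly with parallel transport. The value of $\theta$ is the image of $\rho$ in
$\H_1(X,p(B'))$. Now $\H_1(C)\to\H_1(X)$ is surjective and $\H_1(X)\to\H_1(X,p(B'))$ is injective. So
the elements of $\cal R$ with image $\ov\tau$ form a torsor for
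$${\rm Ker}[\H_1(C)\to\H_1(X)]={\rm Ker}[\H_1(C)\to\H_1(Y)]=\partial\H_2(Y,C).$$
By Lemma \ref{push}, the monodromy contains all translations by elements of this group, so it is
transitive on this torsor. As $\UU^\circ$ is connected, this proves (i).

For (ii), fix $\rho\in\cal R$ with image $0$. Take a class in $\H_2(Y)$ and let $\Delta$ be its image
in $\H_2(Y,C)$. Since $\partial\Delta=0$, the loop of Lemma \ref{push} fixes $\rho$. Up to homotopy in
${\cal P}^\circ$, it lifts to a loop $\lambda$ in $Z_0$. Along $\lambda$, the chains
$f^{-1}([0,\infty])$ sweep out a $2$-cycle modulo $n$ on $Y$ with image $\Delta$ in $\H_2(Y,C)$. This
cycle thus differs from the given class by a multiple of $[C]$. By the construction of $\theta$, its
image in $\H_2(X)$ is Poincar\'e dual to the slant product of $\theta$ with $\lambda$, up to sign. The
loop which multiplies $f$ by $\exp(i\varphi)$ sweeps out $\pm[C]$. Since $\H_2(Y)\to\H_2(X)$ is
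surjective, (ii) follows. $\Box$

\section{Local-global principles over totally $S$-adic fields}\label{ari}

We return to the field $K=k^S$. If $F\subset K$ is a finite extension of $k$ and $S_F$ is the set of
places of $F$ above $S$, then $F^{S_F}=K$. Each completion $F_v$, for $v\in S_F$, is the target of an
embedding $w\in\Sigma$ extending $F\to F_v$. Varieties, cycles and cohomology classes over $K$ come
from such a field $F$. We use Moret-Bailly's theorem \cite[Thm.~1.3]{MB} in the following form.

\begin{theo}[Moret-Bailly]\label{MB}
Let $V$ be a smooth, geometrically integral variety over $F$. For each $v\in S_F$ let
$\Omega_v\subset V(F_v)$ be a non-empty open set. Then there are a finite extension $L\subset K$ of $F$
and a point of $V(L)$ whose image under every $F$-embedding $L\to F_v$ lies in $\Omega_v$.
\end{theo}

\begin{prop}\label{approx}
Let $X$ be as in Section \ref{cur}, defined over $F$, and let $z$ be a zero-cycle on $X$. For $v\in S_F$
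let $c_v$ be a chain on $X_{F_v}$ with $\partial c_v\equiv z\bmod n$. Assume that all the classes $[c_v]$
have the same image $\ov\tau$ in $\HH(\ov U)$, and that $\ov\tau$ is $\Gamma$-invariant. Then there are a
finite extension $L\subset K$ of $F$ and a chain $c$ on $X_L$, with $\partial c\equiv z\bmod n$, such that
every $F$-embedding $L\to F_v$ sends $[c]$ to $[c_v]$.
\end{prop}
{\em Proof.} Note that $n$ divides $\deg(z)$, since $S$ is non-empty. Proposition \ref{real} gives
points $P_v\in Z(F_v)$ with $\theta(P_v)=[c_v]$. They lie on $Z_{\ov\tau}$, which is smooth and
geometrically integral by Theorem \ref{irr} (i). By Lemma \ref{const} (ii), the condition
$\theta(P)=[c_v]$ defines an open neighbourhood $\Omega_v$ of $P_v$. Take $c=c_P$, where $P$ is the point
given by Theorem \ref{MB}. $\Box$

\medskip

It remains to treat locally trivial classes. Let $R=K\otimes_k\prod_{v\in S}k_v$. This is the direct limit
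of the rings $\prod_{v\in S_F}F_v$, so a class over $K$ vanishes over $R$ if and only if it vanishes at all
$w\in\Sigma$. For a bounded complex $M$ of Galois modules over $K$, let $\H^i(K,R;M)$ be the relative
cohomology groups. They fit into an exact sequence
$$\ldots\lra\H^{i-1}(R,M)\lra\H^i(K,R;M)\lra\H^i(K,M)\lra\H^i(R,M)\lra\ldots$$
The next lemma reflects F. Pop's description of the Galois group of $K$ as a free product of
decomposition groups \cite{Po}. We give a direct proof.

\begin{lem}\label{rel}
If $M$ is a finite Galois module, then $\H^i(K,R;M)=0$ for $i\neq1$.
\end{lem}
{\em Proof.} We must show that $\H^i(K,M)\to\H^i(R,M)$ is injective for $i=0$, surjective for $i=1$ and
bijective for $i\geq2$. The case $i=0$ is clear.

Let $M$ be defined over $F$. For $i\geq3$ the group $\H^i(F,M)$ is the sum of the groups $\H^i(F_v,M)$ over
the real places \cite[Thm.~I.4.10]{ADT}. The real places outside $S$ disappear in the limit, since $K$
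contains the square root of an element of $k$ which is a square at $S$ and negative at these places. This
settles the case $i\geq3$.

By the same theorem, the cokernel of $\H^2(F,M)\to\bigoplus_v\H^2(F_v,M)$, where $v$ runs over all places, is
dual to $\H^0(F,M^*)$, where $M^*$ is the Cartier dual. By local duality, any one finite place outside $S_F$
surjects onto this cokernel. This gives surjectivity for $i=2$.

Now choose an exact sequence $0\to M\to P\to Q\to0$, where $P$ is a quasi-trivial torus over $F$ and $Q$ is a
torus. The elements of $\H^1(F_v,M)$ are the cosets of the image of $P(F_v)$ in $Q(F_v)$. These cosets are
open, so Theorem \ref{MB} for $Q$ gives surjectivity for $i=1$.

Finally, take a class in $\H^2(F,M)$ which vanishes at $S_F$. Its image in $\H^2(F,P)$ is a family of Brauer
classes. The product of the Weil restrictions of their Severi--Brauer varieties has local points at $S_F$, so
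by Theorem \ref{MB} this image dies after enlarging $F$ in $K$. Our class then comes from a torsor for $Q$. The
torsor has local points at $S_F$, because $\H^1(F_v,Q)\to\H^2(F_v,M)$ is injective. By Theorem \ref{MB} it has
a $K$-point, so the class dies over $K$. $\Box$

\medskip

Thus $\H^1(K,R;-)$ is an exact functor on finite Galois modules. For a bounded complex $M$ with finite
cohomology groups there are functorial isomorphisms
\begin{equation}
\H^i(K,R;M)\cong\H^1(K,R;\H^{i-1}(M)).\label{deg}
\end{equation}

\begin{prop}\label{triv}
Let $X$ be a smooth, projective and geometrically integral variety of dimension $d\geq2$ over $K$. Any
$\eta\in\HH(X)$ which vanishes at all $w\in\Sigma$ is supported on a curve.
\end{prop}
{\em Proof.} Consider the variety $Z_0$ over $K$ from Theorem \ref{irr} (ii), for any $m$ and $t$. Let $N$ be
a general one-dimensional linear section of a dense affine open subset of $Z_0$. It is a smooth, geometrically
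integral affine curve, and $\pi_1(N(\C))\to\pi_1(Z_0(\C))$ is surjective \cite[Part II, \S1.2]{GM}. By
Poincar\'e duality on $N$, the restriction of $\theta$ to $X\times N$ defines a morphism in the derived
category of Galois modules
$$\theta_*:{\rm R}\Gamma_c(\ov N,\mu_n)\lra{\rm R}\Gamma(\ov X,\mu_n^{\otimes d})[2d-3].$$
The induced map $\H^1_c(\ov N,\mu_n)\to\H^{2d-2}(\ov X,\mu_n^{\otimes d})$ is the slant product, so it is
surjective. The induced map $\H^2_c(N,\mu_n)\to\HH(X)$ sends the class of a closed point $P$ to the
corestriction of $\theta(P)=[c_P]$, which is supported on a curve.

The class $\eta$ lifts to $\H^{2d-1}(K,R;{\rm R}\Gamma(\ov X,\mu_n^{\otimes d}))$. By (\ref{deg}) and the
exactness of $\H^1(K,R;-)$, this lifting comes from $\H^2(K,R;{\rm R}\Gamma_c(\ov N,\mu_n))$. Hence
$\eta=\theta_*(s)$ for some $s\in\H^2_c(N,\mu_n)$ which vanishes over $R$.

Let $J$ be the generalised Jacobian of the smooth compactification of $N$, with the reduced boundary as
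modulus. It is a semi-abelian variety, and $\H^1_c(\ov N,\mu_n)=J[n]$. Since $\H^0_c(\ov N,\mu_n)=0$, the
geometrically trivial classes in $\H^2_c(N,\mu_n)$ form the group $\H^1(K,J[n])$, and the same holds locally.
Thus $s$ is a locally trivial element of $\H^1(K,J[n])$. By Theorem \ref{MB} the associated torsor for $J$ has
a $K$-point. So $s$ is the image of a point of $J(K)$ under the Kummer map. This point is a line bundle with a
trivialisation along the boundary, hence is the class of a zero-cycle on $N$. Then $s$ is, up to sign, the
cycle class of this zero-cycle, and $\eta$ is supported on a curve. $\Box$

\medskip

We can now prove the results stated in the introduction.

\begin{theo}\label{main1}
Let $X$ be a smooth, projective and geometrically integral variety of dimension $d\geq2$ over $K$, and let
$U\subset X$ be the complement of a finite set. If a class $\tau\in\H^{2d-1}(U,\mu_n^{\otimes d})$ is supported
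on a curve on $X_w$ for every $w\in\Sigma$, then it is supported on a curve on $X$.
\end{theo}
{\em Proof.} Descend $X$ and $\tau$ to a number field $F\subset K$. Choose a zero-cycle $z$ over $F$ which
reduces to $\partial\tau$ modulo $n$; we may take $U$ to be the complement of its support. For $v\in S_F$ choose
a chain $c_v$ whose class is the image of $\tau$ over $F_v$. These chains satisfy the assumptions of
Proposition \ref{approx}. We obtain a chain $c$ such that $\tau-[c]$ has zero residue and vanishes at all
$w\in\Sigma$. By (\ref{pur}) it is a locally trivial element of $\HH(X)$, and Proposition \ref{triv} applies.
$\Box$

\begin{theo}\label{main2}
For any smooth, projective and geometrically integral surface $X$ over $K$ and any $n\geq1$, the map
$\H^3_\nr(X,\mu_n^{\otimes2})\to\prod_{w\in\Sigma}\H^3_\nr(X_w,\mu_n^{\otimes2})$ is injective. The same holds
with coefficients in $\Q/\Z(2)$.
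\end{theo}
{\em Proof.} The first claim follows from Theorem \ref{main1} and Lemma \ref{elem} (ii). A locally trivial
unramified class with coefficients in $\Q/\Z(2)$ comes from such a class over a number field $F\subset K$. As
$S_F$ is finite, for a sufficiently divisible $n$ it comes from a locally trivial unramified class with
coefficients in $\mu_n^{\otimes2}$. $\Box$

\begin{theo}\label{main3}
Let $X$ be a smooth, projective and geometrically integral variety of dimension at least $2$ over $K$ such that
$\H^1(\ov X,\Z/n)=0$. Then the map $\CH_0(X)/n\to\prod_{w\in\Sigma}\CH_0(X_w)/n$ is injective.
\end{theo}
{\em Proof.} Let $z$ represent an element of the kernel, and descend $X$ and $z$ to a number field $F\subset K$.
Lemma \ref{elem} (i) gives chains $c_v$ with $\partial c_v\equiv z\bmod n$, for $v\in S_F$. By Poincar\'e duality
$\HH(\ov X)=0$. So, by (\ref{pur}), there is only one class $\ov\tau\in\HH(\ov U)$ with residue $z$. It is
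$\Gamma$-invariant, and it is the image of each $[c_v]$. By Proposition \ref{approx} and Lemma \ref{elem} (i), $z$
is divisible by $n$ in $\CH_0(X)$. $\Box$

\begin{cor}\label{nf}
Let $X$ be a smooth, projective and geometrically integral variety of dimension $d\geq2$ over the number
field $k$.

{\rm (i)} If $d=2$, a class in $\H^3_\nr(X,\Q/\Z(2))$ dies in a finite Galois extension of $k$ in which $S$ splits
completely if and only if it vanishes over $k_v$ for all $v\in S$.

{\rm (ii)} If $\H^1(\ov X,\Z/n)=0$, the same is true for a class in $\CH_0(X)/n$.
\end{cor}
{\em Proof.} The field $K$ is the union of these extensions, and both functors commute with this union. Apply
Theorems \ref{main2} and \ref{main3}. $\Box$

\medskip

\noindent{\bf Remark 1} The proof does not descend to $k$. Over a number field the variety $Z_{\ov\tau}$, and
the torsor in the proof of Proposition \ref{triv}, need not have a zero-cycle of degree $1$ merely because they
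have local points. We have no control over the degree of the extension in Corollary \ref{nf}.

\bigskip

\noindent{\bf Example 1} Let $K$ be the field of totally real numbers, let $n$ be odd, and let $X$ be any smooth,
projective and geometrically integral variety of dimension $d\geq2$ over $K$. Over $\C$ every class in
$\H_1(X(\C),B;\Z/n)$ comes from a smooth complete intersection curve through $B$, by the Lefschetz theorem. By
corestriction, every class in $\HH_{X_w}$ is supported on a curve. Theorem \ref{main1} and (\ref{pur}) then show
that the cycle class map $\CH_0(X)/n\to\H^{2d}(X,\mu_n^{\otimes d})$ is injective. If $d=2$, we also get
$\H^3_\nr(X,\mu_n^{\otimes2})=0$.

\medskip

\noindent{\bf Example 2} Over the same field, assume that $\H_1(X(\C),\Z)=0$. This holds for K3 surfaces and for
smooth complete intersections of any degree and of dimension at least $2$. Let $A_0(X)\subset\CH_0(X)$ be the
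subgroup of classes of degree zero. Counting real points modulo $2$ on each connected component gives a
homomorphism
$$A_0(X)\lra\prod_{w\in\Sigma}\H_0(X_w(\R),\Z/2).$$
Over $\R$ the kernel of the analogous map is divisible \cite{CTI}. By Theorem \ref{main3}, our kernel is contained
in $nA_0(X)$ for every $n$. It also contains $2A_0(X)$, so it equals $2A_0(X)$ and is divisible. Thus $A_0(X)$ is
the direct sum of a divisible group and a group of exponent at most $2$ which is detected by the real components.

\medskip

\noindent{\bf Example 3} Let $K$ be the field of totally $p$-adic numbers. Let $X$ be a variety over $\Q$ as in
Corollary \ref{nf}, with $\H_1(X(\C),\Z)=0$ and good reduction at $p$. For $n$ prime to $p$, specialisation
identifies $\CH_0(X_{\Q_p})/n$ with the corresponding group of the special fibre \cite{SS}. The degree identifies
the latter with $\Z/n$ \cite{KS}. By Theorem \ref{main3}, the group $A_0(X_K)$ is divisible by every integer prime
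to $p$.

\end{document}
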